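\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\ph}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\mathrm{vol}}

\title{\textbf{Conformal superalgebras, curved superspaces\\ and the bound of 32 supercharges}}
\author{Claude}
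\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the spinor field equations $\nabla_X\ph=\beta_X\ph$ for which the Dirac currents are conformal and the odd Jacobi identity holds for pointwise algebraic reasons. The classification covers every dimension $n\geq7$, every signature and any number $d$ of supercharges, and it allows R-symmetries. For $d>16$ only three nontrivial equations exist: the gravitino equation of eleven-dimensional supergravity, the five-form equation of type IIB supergravity, and the geometric Killing spinor equation in dimension seven. We then treat arbitrary curved superspaces with $d>32$. For $n\geq8$ their Weyl tensor is a quadratic expression in at most one two-form per central charge. In particular, every minimal twelve-dimensional superspace lies over a conformally flat manifold. For $n\geq10$ the dilatino satisfies a twistor equation, and the superspace is locally determined by finitely many constants. This gives a geometric proof that supergravity ends in dimension eleven, with no assumption on unitarity, spins, signature or field equations.
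\end{abstract}

\noindent\textit{Keywords:} Killing spinors, twistor spinors, conformal superalgebra, Spencer cohomology, superspace\\
\textit{MSC:} 53C27, 17B56, 58A50, 83E50

\tableofcontents

\section{Introduction}

A supersymmetric background is, geometrically, a spin manifold with distinguished spinor fields that generate a Lie superalgebra. Two spinors are bracketed to their Dirac current, and vector fields act on spinors by the spinorial Lie derivative. The critical axiom is the Jacobi identity for three odd elements. It requires each spinor to be annihilated by its own Dirac current, up to an R-symmetry.

For twistor spinors this identity was studied in \cite{Ha,dMH}, and Lischewski \cite{Li} traced its failure to the algebra of the spinor module and to conformal holonomy. For the twistor spinors of flat space, R-symmetries can repair it only in dimensions $n\leq6$, cf.\ \cite{Na,Sh,AS}. In higher dimensions one therefore has to change the equation, and asks for all equations
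\begin{align}
\nabla_X\ph=\beta_X\ph \label{kse}
\end{align}
which force the Dirac currents to be conformal and the odd Jacobi identity to hold. Figueroa-O'Farrill and Santi \cite{FS} recognized this as a problem in Spencer cohomology and solved it for the minimal spinor module in dimension eleven, recovering the gravitino equation of supergravity. Since then the problem has been treated one case at a time: for minimal supersymmetry in dimensions four, five and six \cite{dMFS4,BF,dMFS6}, and for extended supersymmetry in dimension three \cite{dMF3}. Beckett \cite{Be1,Be2} developed the framework in arbitrary dimension and signature.

A second question lies behind this one. It is generally accepted that supergravity exists only with at most $32$ supercharges, and hence in at most eleven dimensions. Nahm's argument \cite{Na} concerns unitary massless representations in Lorentzian signature and assumes that helicities above two are absent. But supergravity also has a purely geometric description. A \textit{superspace} is a supermanifold with an odd distribution whose Levi bracket is the Dirac current. Howe \cite{Ho} showed that in dimension $(11|32)$ this condition alone implies the supergravity field equations, and the deformations of superspaces reproduce the known conformal supergravity multiplets \cite{HRSW}. The definition makes sense in every dimension and signature. One would like to know whether the geometry itself detects the numbers $11$ and $32$.

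We answer both questions. With $d$ the number of supercharges, the outcome is
\begin{equation*}
\boxed{\begin{array}{lcl}
n\geq7 &\rightarrow& \text{complete list of admissible equations (\ref{kse}),}\\
n\geq8,\ d>32 &\rightarrow& \text{the Weyl tensor of a superspace is not an independent field,}\\
n\geq10,\ d>32 &\rightarrow& \text{superspaces have no local degrees of freedom.}
\end{array}}
\end{equation*}
The list is Theorem \ref{class}. It computes the Spencer cohomology group $H^{2,2}$ for all $n\geq7$ and all $d$. Its entries are known equations from supergravity and dimensional reductions of one of them; what is new is that there are no others. Theorem \ref{max} draws a consequence which presupposes no equation at all. If $d>16$ and the odd part of a conformal symmetry Lie superalgebra spans the spinor bundle, then the manifold is conformally flat, unless the spinor module is that of eleven-dimensional or type IIB supergravity.

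The other two lines are Theorem \ref{super}. It assumes no symmetry of the superspace and allows a dilatino, as in type IIA supergravity. Since $d\geq64$ for $n\geq12$, it applies to every superspace of dimension $n\geq11$ other than $(11|32)$.

The number $32$ enters in a simple way. The spinors annihilated by an isotropic three-plane form a symplectic space of dimension $d/8$. A flux of degree at least three induces a two-form $b$ on this space, and the Bianchi identity says that $\omega\wedge b=0$, where $\omega$ is the symplectic form. This has nonzero solutions only if $d/8\leq4$.

Section \ref{prel} fixes the notation and defines admissible equations. In section \ref{null} we solve the odd Jacobi identity in a null frame. Section \ref{cla} contains the classification and its application to conformal superalgebras, and section \ref{sup} treats curved superspaces.

\section{Preliminaries from spin geometry}\label{prel}

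\subsection*{Spinor modules with a Dirac current}

Let $V$ be a complex vector space of dimension $n\geq7$ with a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$ and an orthonormal basis $(e_a)$. Let $S\neq0$ be a direct sum of spinor or half-spinor modules, $d=\dim S$, and let $\kappa:S\times S\to V$ be symmetric, $Spin(V)$-equivariant and nondegenerate, cf.\ \cite{AC}. We abbreviate $K=\kappa(s,s)$. On manifolds we use a real form of these data, of any signature. All algebraic statements below are linear and pass to real forms.

The rule $(v\cdot s,t)=\langle\kappa(s,t),v\rangle$, with $(\cdot,\cdot)$ the dual pairing, makes $S\oplus S^*$ a graded Clifford module. Our convention is $v\cdot v=\langle v,v\rangle$, and both $v:S\to S^*$ and $v:S^*\to S$ are symmetric. We usually omit the dot, and write $\vol=e_1\cdots e_n$. The number $d$ is a multiple of $16$, of $32$ if $n=11$, and of $64$ if $n\geq12$.

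The \textit{R-symmetry algebra} is $\fr=\{\rho\in\End S\mid\kappa(\rho s,s)=0\text{ for all }s\}$. Its elements satisfy $\rho^T=-v\rho v$ for every unit vector $v$, so they commute with the even Clifford algebra. An element $Y\in\co(V)$ acts on $S$ by
\[
\widehat Y=\frac14\sum_{a\neq b}\langle Ye_b,e_a\rangle e_ae_b+\frac{\tr Y}{2n},
\]
and then $2\kappa(s,\widehat Ys)=YK$. The supertranslation algebra is $\fm=V\oplus S$, with bracket $\kappa$ and with $V$, $S$ in degrees $-2$, $-1$. As $\det(v:S\to S^*)$ is proportional to $\langle v,v\rangle^{d/2}$, its graded automorphisms act conformally on $V$. So its derivations of degree zero form the reductive algebra $\g_0=\co(V)\oplus\fr$.

For symmetric $\Phi:S^*\to S$ we write $\tr_\Phi=\frac12\Phi^{\alpha\beta}\partial_\alpha\partial_\beta$. If $P:S\to S^*$ is symmetric and $L$ is linear, then
\begin{align}
\tr_\Phi\big((s,Ps)Ls\big)=\big(\tr(P\Phi)L+2L\Phi P\big)s. \label{contr}
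\end{align}

\subsection*{Weights}

Fix null vectors $e_\pm$ with $\langle e_+,e_-\rangle=-\frac12$, and let $U$ be their orthogonal complement, of dimension $m=n-2$. The \textit{boost} in $\so(V)$ acts by $\pm1$ on $e_\pm$ and by zero on $U$. Its eigenvalues on a module are called \textit{boost weights}; they are the first coordinates of the weights for a suitable Cartan subalgebra. We have $S=S_+\oplus S_-$, where $S_\pm=\ker e_\pm$ has boost weight $\pm\frac12$ and dimension $\delta=d/2$. We set
\[
q(s,t)=(s,(e_++e_-)t),\qquad \ga_u=u(e_++e_-)\quad(u\in U).
\]
Then $q$ is symmetric and nondegenerate, and $S_+\perp S_-$. The $\ga_u$ are $q$-symmetric, interchange $S_+$ and $S_-$, and satisfy $\ga_u\ga_w=uw$. We write $\ga_i$ for $\ga_{e_i}$, where $e_1,\dots,e_m$ is an orthonormal basis of $U$. For $s=x+y$ with $x\in S_+$ and $y\in S_-$,
\begin{align}
K=-2q(x,x)e_+-2q(y,y)e_-+2\sum_iq(\ga_ix,y)e_i. \label{K}
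\end{align}
Thus $\fr$ consists of the $q$-skew operators which preserve $S_\pm$ and commute with all $\ga_i$. Restriction identifies $\fr$ with the $Spin(U)$-invariant part of $\so(S_-)$.

A \textit{form module of degree $k\leq n/2$} is an irreducible summand of $\Lambda^kV$. These are exactly the irreducible modules whose boost weights lie in $\{0,\pm1\}$, so a tensor product of two spinor modules is a sum of form modules. The degree is the largest number of nonzero coordinates of a weight. For $k\geq1$, the subspace of boost weight $-1$ is a form module of degree $k-1$ for $U$.

\subsection*{Admissible equations}

Let $(M,g)$ carry a bundle $\mathcal S$ with fibre $S$, associated to a spin structure which may be twisted by R-symmetries. Let $\nabla$ be the Levi-Civita connection coupled to an $\fr$-connection. The Lie derivative along a conformal vector field is $X\circ\ph=\nabla_X\ph-\widehat{\nabla X}\ph$. If $\ph$ solves (\ref{kse}) and has the value $s$ at a point, then $\nabla\kappa(\ph,\ph)$ and $\kappa(\ph,\ph)\circ\ph$ are given at that point by
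\[
Y_\beta(s):v\mapsto2\kappa(s,\beta_vs),\qquad J_\beta(s)=\beta_Ks-\widehat{Y_\beta(s)}s.
\]
This leads to the conformal version of the cocycle conditions of \cite{FS,Be2}.

\begin{definition}
A tensor $\beta\in V^*\otimes\End S$ is admissible if
\begin{enumerate}
\item[(A1)] $Y_\beta(s)\in\co(V)$ for all $s\in S$,
\item[(A2)] $J_\beta(s)=\rho(s)s$ for some quadratic map $\rho:S\to\fr$.
\end{enumerate}
It is trivial if $\beta_v=v\xi+\rho_v$ with $\xi\in V$ and $\rho\in V^*\otimes\fr$.
\end{definition}

A trivial $\beta$ merely replaces $\nabla$ by a Weyl connection coupled to another $\fr$-connection. It is admissible: for $\beta_v=v\xi$ one finds $\widehat{Y_\beta(s)}=K\xi$, and for $\beta_v=\rho_v$ one has $Y_\beta=0$. We denote by $\cH$ the $Spin(V)$-module of admissible tensors modulo trivial ones.

For $(n,d)=(11,32)$, the Killing version of the next lemma is in \cite{FS}.

\begin{lem}\label{A1}
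Condition (A1) holds if and only if $\beta_v=vA+Bv$ with $A:S\to S^*$ arbitrary and $B:S^*\to S$ skew. In this case
\begin{align}
J_\beta(s)=\beta_Ks-\frac12\sum_{a\neq b}(s,e_a\beta_{e_b}s)e_ae_bs-(s,As)s. \label{J}
\end{align}
If $\beta$ is also $Spin(V)$-invariant, one can take $B=0$ and $A$ invariant.
\end{lem}

\begin{proof}
(A1) says that $v\beta_v$ is skew for every null $v$. This holds for the given tensors, and (\ref{J}) is immediate. Conversely, for $x\in S_+$ and $t\in S$ it gives $(t,e_+\beta_{e_+}x)=-(e_+x,\beta_{e_+}t)=0$. So the module of solutions has no boost weight $-2$ and is a sum of form modules. The form modules in $V^*\otimes\Lambda^kV$ consist of the maps $v\mapsto v\wedge\omega+\iota_v\omega'$. The space of linear maps between two irreducible summands of $S$ is a quotient of the even or the odd part of the Clifford algebra. Hence $\beta_v=vA+Bv$ for some $A$ and $B$.

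The symmetric part $B'$ of $B$ satisfies $vB'v=0$ for all null $v$. The module of such $B'$ has no boost weight $-1$, so $B'$ is invariant. An invariant $B'$ can be absorbed into $A$, because $B'v=v(e_1B'e_1)$.
\end{proof}

\section{The odd Jacobi identity in a null frame}\label{null}

By Lemma \ref{A1}, $\cH$ is a sum of form modules. It therefore suffices to find the admissible tensors of boost weight $-1$ and the invariant ones.

\subsection*{Tensors of boost weight $-1$}

A solution of (A1) of boost weight $-1$ is given by a pair $a\in\End S_+$, $b\in\so(S_-)$, where $Ax=e_-ax$ and $Be_+y=by$. Its nonzero components are
\[
\beta_{e_+}x=-ax,\qquad\beta_{e_+}y=by,\qquad\beta_{e_i}x=C_ix,\quad C_i:=\ga_ia+b\ga_i.
\]
The trivial pairs are spanned by $(1,0)$ and the pairs $(-\rho,\rho)$ with $\rho\in\fr$.

\begin{lem}\label{Q}
The part of $J_\beta(x+y)$ which is linear in $y$ equals $-2Q(x)y$, where
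\begin{align}
Q(x)y=q(x,x)by+\frac14\sum_{i\neq j}q(\ga_ix,C_jx)\ga_i\ga_jy+\sum_i\big(q(C_ix,y)\ga_ix-q(\ga_ix,y)C_ix\big). \label{Qx}
\end{align}
If $\beta$ is admissible, then $Q(x)\in\fr$ for all $x\in S_+$.
\end{lem}

\begin{proof}
By (\ref{K}), the term $\beta_Ks$ contributes $-2q(x,x)by+2\sum q(\ga_ix,y)C_ix$. The part of $Y_\beta(s)$ quadratic in $x$ has boost weight zero and kills $e_-$. It therefore acts on $S_-$ by its $\so(U)$-component $\frac12\sum_{i\neq j}q(\ga_ix,C_jx)\ga_i\ga_j$. The part bilinear in $x,y$ has boost weight $-1$ and satisfies $\langle Y_\beta e_j,e_+\rangle=2q(C_jx,y)$. It acts on $x$ by $2\sum q(C_jx,y)\ga_j$. This gives (\ref{Qx}). In (A2) we may take $\rho$ of boost weight $-1$, which means that $\rho(x+y)=\rho(x)$.
\end{proof}

Conjugation by the elements $\ga_i\ga_j\in Spin(U)$ defines commuting involutions. So we may assume that $(a,b)$ is a joint eigenvector. Then $a$ and $b$ extend to operators on $S$ which preserve $S_\pm$ and satisfy
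\[
\ga_ia\ga_i=\eta_ia,\qquad\ga_ib\ga_i=\eta_ib,
\]
with signs $\eta_i$ that are fixed up to a common sign. We choose it so that the number $k$ of negative $\eta_i$ is at most $m/2$. We call $k$ the \textit{type} and put $\mu=\sum\eta_i=m-2k$. A form module of degree $k$ for $U$ is spanned by elements of type $k$.

\begin{prop}\label{minus}
Let $(a,b)$ be admissible of type $k$.
\begin{enumerate}
\item If $k=0$, then $(a,b)$ is trivial.
\item If $k\geq1$, then $a$ is a multiple of $b$.
\item If $k\geq1$, $b\neq0$ and $d>16$, then $d=32$ and $(n,k)$ is $(11,3)$ or $(10,4)$.
\end{enumerate}
\end{prop}

\begin{proof}
We take two traces of (\ref{Qx}). Let $j\neq l$. Since $\ga_l\ga_j$ is a commutator in $\so(U)$ and $Q(x)$ commutes with $\so(U)$, we have $\tr(\ga_l\ga_jQ(x))=0$ on $S_-$. Products of four distinct $\ga_i$ are traceless on $S_-$ because $m\geq5$. Hence
\[
0=q(x,x)\tr(\ga_l\ga_jb)+\frac\delta4\big(q(\ga_jx,C_lx)-q(\ga_lx,C_jx)\big)+2\sum_iq(C_ix,\ga_l\ga_j\ga_ix).
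\]
Inserting $C_i=(\eta_ia+b)\ga_i$ gives
\begin{align*}
q(\ga_jx,C_lx)-q(\ga_lx,C_jx)&=\eta_j\eta_l\,q\big(x,(2a+(\eta_j+\eta_l)b)\ga_j\ga_lx\big),\\
\sum_iq(C_ix,\ga_l\ga_j\ga_ix)&=\eta_j\eta_l\,q\big(x,((m-4)a+(\mu-2\eta_j-2\eta_l)b)\ga_j\ga_lx\big).
\end{align*}
With $\nu=\frac\delta4+m-4>0$ we obtain
\begin{align}
0=\tfrac12q(x,x)\tr(\ga_l\ga_jb)+\eta_j\eta_l\,q(x,Z_{jl}\ga_j\ga_lx),\qquad Z_{jl}=\nu a+\big(\mu+(\tfrac\delta8-2)(\eta_j+\eta_l)\big)b. \label{T}
\end{align}
The trace in (\ref{T}) vanishes unless $k=2$ and $\eta_j=\eta_l=-1$, since otherwise $\ga_l\ga_jb$ has nonzero type. Moreover $(Z_{jl}\ga_j\ga_l)^T=-\eta_j\eta_lZ_{jl}^T\ga_j\ga_l$. So (\ref{T}) determines the symmetric part of $Z_{jl}$ if $\eta_j\neq\eta_l$, and its skew part if $\eta_j=\eta_l$.

\textit{Let $k\geq1$.} Choosing $\eta_j\neq\eta_l$ shows that $a$ is skew. Choosing $\eta_j=\eta_l=1$ then gives
\begin{align}
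\nu a+\big(\mu+\tfrac\delta4-4\big)b=0, \label{T1}
\end{align}
which proves 2. Suppose that $\delta>8$ and $b\neq0$. If $k\geq2$, we can also choose $\eta_j=\eta_l=-1$, and comparison with (\ref{T1}) yields
\[
(\delta-16)b=-\tr(\ga_l\ga_jb)\ga_j\ga_l.
\]
Multiplying by $\ga_l\ga_j$ and taking the trace gives $(2\delta-16)\tr(\ga_l\ga_jb)=0$. Hence $\delta=16$ if $k\geq2$, and for every $k\geq1$ all traces $\tr(\ga_l\ga_jb)$ and $\tr(\ga_l\ga_ja)$ vanish.

Now sum $Q(x)$ over an orthonormal basis of $S_+$. The sum lies in $\fr$ and has nonzero type, so it vanishes. The middle term of (\ref{Qx}) contributes nothing, and $\ga_iC_i^T-C_i\ga_i=-2\eta_ia-2b$. Thus $(\delta-2m)b=2\mu a$. Together with (\ref{T1}) this gives
\[
(\delta-2m)\nu+2\mu\big(\mu+\tfrac\delta4-4\big)=0.
\]
For $k=1$ the left side equals $(\delta-8)(\frac\delta4+m-3)$, which is not zero. For $k\geq2$ we have $\delta=16$, hence $m\leq9$, and the equation reads $\mu^2=m(m-8)$. Its solutions are $(m,\mu)=(9,3)$ and $(8,0)$. This proves 3.

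\textit{Let $k=0$.} Then $b\in\fr$, and after subtracting a trivial pair we have $b=0$. By (\ref{T}), $a$ is symmetric. With $P=q(x,\cdot)x$, formula (\ref{Qx}) becomes $Q(x)=\sum\ga_i[P,a]\ga_i$. The map $c\mapsto\sum\ga_ic\ga_i$ multiplies operators of type $k'$ by $m-2k'$. So for symmetric $P\in\End S_+$, the commutator $[P,a]$ has no component of type $1$ or $2$. The map $\operatorname{ad}a$ preserves types, interchanges symmetric and skew operators, and is skew for the trace form. It follows that $a$ commutes with all operators on $S_+$ of type $1$ or $2$. These include the $\ga_i\ga_j$ and generate $\End S_+$, because multiplication by $\ga_i\ga_j$ changes the signs $\eta_i$ and $\eta_j$. Therefore $a$ is a scalar.
\end{proof}

\subsection*{Invariant tensors}

\begin{prop}\label{inv}
Let $\beta_v=vA$ be admissible with $A$ invariant, and let $A_+$ and $A_-$ be the symmetric and skew parts of $A$. Then $(d-16)A_+=0$. Moreover $A_-=0$ if $n\geq8$, and $A_-\in\C\vol$ if $n=7$.
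\end{prop}

\begin{proof}
By (\ref{J}),
\[
J_\beta(s)=\sum_a(s,e_as)e_aAs-\frac12\sum_{a\neq b}(s,e_ae_bA_-s)e_ae_bs-(s,A_+s)s.
\]
We contract with the symmetric maps $\Phi=e_1\cdots e_k$ for $k=1$ and $k=5$. They satisfy
\[
\sum_ae_a\Phi e_a=-(n-2k)\Phi,\qquad\sum_{a\neq b}e_ae_b\Phi e_ae_b=\big(n-(n-2k)^2\big)\Phi.
\]
As $A$ commutes with the even Clifford algebra, (\ref{contr}) gives
\[
\Phi^{-1}\tr_\Phi J_\beta=\big(d\,\delta_{k1}-2(n-2k)\big)A+\big((n-2k)^2-n\big)A_--2A_+-\frac12\sum_{a\neq b}\tr(e_ae_bA_-\Phi)\Phi^{-1}e_ae_b.
\]
The traces in the last sum define an invariant pairing of $\Lambda^2V$ with $\Lambda^kV$. So that sum vanishes unless $(n,k)=(7,5)$, when it is a multiple of $\vol$.

We may take $\rho$ in (A2) invariant. Then $\rho(s)s$ is a sum of terms $(s,Ps)Ls$ with $P$ and $L$ invariant. For such a term $\Phi^{-1}\tr_\Phi$ gives $2e_1Le_1P$ for both values of $k$. Subtracting the two cases, we find that $(d-16)A+16(n-6)A_-$ is zero for $n\geq8$ and a multiple of $\vol$ for $n=7$. In dimension seven $\vol$ is skew, and the claim follows.
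\end{proof}

\section{The classification and conformal symmetry superalgebras}\label{cla}

\subsection*{Sixteen supercharges}

If $d=16$, then $n\leq10$ and $S$ is the restriction of a half-spinor module of a ten-dimensional space $V\oplus E$, with $\fr=\so(E)$. We extend $(e_a)$ to an orthonormal basis of $V\oplus E$. For $n=10$ the following equation is that of conformal supergravity, cf.\ \cite{dMF10}.

\begin{prop}\label{sixteen}
Let $d=16$. For $B\in\Lambda^2S=\Lambda^3(V\oplus E)$ and $w\in E$, the tensor
\begin{align}
\beta_v=Bv+vA+vw,\qquad A=\frac1{2n-8}\Big(\sum_{b>n}e_bBe_b-\sum_{b\leq n}e_bBe_b\Big), \label{b16}
\end{align}
is admissible.
\end{prop}

\begin{proof}
The ten-dimensional current $\widetilde K=K+K_E$ satisfies the Fierz identity $\widetilde Ks=0$. For $\beta_v=vw$ this gives $J_\beta(s)=Kws-\langle K_E,w\rangle s=(w\wedge K_E)s$, so (A2) holds.

Now let $w=0$, and define $\beta_v=Bv+vA$ for all $v\in V\oplus E$. Put $t(\lambda)=\frac12\widetilde K\lambda-(\lambda,s)s$ for $\lambda\in S^*$. The polarized Fierz identity $2\sum_{a\leq10}(s,e_as')e_as=-\widetilde Ks'$, with $s'=\beta_{e_b}s$, gives for each $b\leq10$
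\[
t(e_b\beta_{e_b}s)=\langle\widetilde K,e_b\rangle\beta_{e_b}s-\sum_{a\leq10,\ a\neq b}(s,e_a\beta_{e_b}s)e_ae_bs.
\]
Add these identities for $b\leq n$ and subtract those for $b>n$. The terms with one index in $V$ and one in $E$ cancel, and those with both indices in $E$ have the form $\rho(s)s$. Using (\ref{J}) and $\beta_{\widetilde K}s=\widetilde KAs$, we obtain modulo such terms
\[
2J_\beta(s)=t\Big(\Big((2n-8)A+\sum_{b\leq n}e_bBe_b-\sum_{b>n}e_bBe_b\Big)s\Big)=0.\qedhere
\]
\end{proof}

\subsection*{The list of admissible equations}

We call $S$ \textit{chiral} if it is a sum of copies of one half-spinor module.

\begin{thm}\label{class}
Let $n\geq7$. Up to trivial terms, the admissible tensors are the following.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Spinor module & $\cH$ & $\beta_v$\\ \hline\hline
$n=11$, $d=32$ & $\Lambda^4V$ & $vG-3Gv$, $G\in\Lambda^7V$\\ \hline
$n=10$, $d=32$, chiral & $\Lambda^5_+V$ & $\epsilon Fv$, $F\in\Lambda^5_+V$, $\fr=\C\epsilon$\\ \hline
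$n=7$, $d>16$ & $\C$ & $\lambda\,v\cdot\vol$, $\lambda\in\C$\\ \hline
$7\leq n\leq10$, $d=16$ & $\Lambda^3V\oplus(\Lambda^2V\otimes E)\oplus\Lambda^3E\oplus E$ & (\ref{b16})\\ \hline
all others & $0$ & $0$\\ \hline
\end{tabular}
\end{center}
In particular, $\cH=0$ whenever $n\geq8$ and $d>32$, and so for all $n\geq12$.
\end{thm}

\begin{proof}
The first tensor is admissible by \cite{FS}. The second is the type IIB gravitino equation with five-form flux. Its $32$ solutions on $AdS_5\times S^5$ generate a Lie superalgebra \cite{FHM}, so it is admissible for one $F\neq0$, and for all $F$ by irreducibility. For $n=7$ and $d=16N$, consider $\mathfrak{osp}(8|2N)$. By triality its even part is $\so(V)\oplus V\oplus\fr$ and its odd part is $S$, on which $v\in V$ acts by a multiple of $v\cdot\vol$. Its Jacobi identities are (A1) and (A2). The fourth row is Proposition \ref{sixteen}.

It remains to bound $\cH$. By Proposition \ref{minus}, the map $(a,b)\mapsto b$ embeds the boost weight $-1$ part of $\cH$ in $\so(S_-)/\fr$. For $d=16$ this quotient is $\Lambda^2U\oplus(U\otimes E)$, and (\ref{b16}) realizes all of it. For $d>16$ the image is zero, except in two cases with $d=32$.
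\begin{itemize}
\item If $n=11$, it lies in the type $3$ part $\Lambda^3U$ of $\so(S_-)=\Lambda^2U\oplus\Lambda^3U$.
\item If $n=10$, it lies in the type $4$ part of $\so(S_-)$. For chiral $S$ we have $\so(S_-)=\C\oplus3\Lambda^2U\oplus\Lambda^4_+U$, and otherwise $\so(S_-)=U\oplus2\Lambda^2U\oplus\Lambda^3U$.
\end{itemize}
The first two rows attain these bounds. The invariant part of $\cH$ is given by Proposition \ref{inv}. Here we use that for $d=16$ the invariant symmetric maps $S\to S^*$ are the elements of $E$, and that for $n=7$ and $B\in\Lambda^3E$ the tensor (\ref{b16}) with $w=0$ is $\frac23vB$, a multiple of $v\cdot\vol$.
\end{proof}

\subsection*{Superalgebras without a prescribed equation}

The next lemma is a form of the vanishing of the Tanaka prolongation, cf.\ \cite{AS}.

\begin{lem}\label{prol}
Let $d>16$. If linear maps $X:S\to\g_0$ and $C:V\to S$ satisfy $X(s)s=C(K)$ for all $s$, then $X=0$ and $C=0$.
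\end{lem}

\begin{proof}
First, $\sum_a(\lambda_a,s)\langle K,e_a\rangle=0$ with $\lambda_a\in S^*$ implies that all $\lambda_a$ vanish. Indeed, $\tr_{e_b}$ gives $(d+4)\lambda_b=2e_b\sum e_a\lambda_a$. Hence $(d+4-2n)\sum e_a\lambda_a=0$, and $d>2n-4$.

The hypothesis implies $X(s)K=2\kappa(s,C(K))$, so $X(s)v=2\kappa(s,Cv)$ for all $v$. Since $X(s)$ is conformal, $v\cdot Cv=\langle v,v\rangle\lambda$ for some $\lambda\in S^*$, that is, $Cv=v\lambda$. For every $\phi\in S^*$, the tensor $\beta_vs=\phi(s)v\lambda$ is then admissible and has $B=0$. By Propositions \ref{minus} and \ref{inv}, the admissible tensors with $B=0$ form a space of dimension at most $n+1<d$. Thus $\lambda=0$, and $X$ takes values in $\fr$.

Finally, a linear or quadratic map $\rho:S\to\fr$ with $\rho(s)s=0$ is zero. To see this, write $S=\bigoplus\Delta_i\otimes\C^{N_i}$ with $\Delta_i$ irreducible and inequivalent. Differentiation shows that the submodule $\rho(s)S$ lies in $\fr s$. If $s$ is a sum of two decomposable tensors, then $\fr s$ contains no nonzero submodule, because $\dim\Delta_i>2$. So $\rho(s)=0$ for these $s$, and $\rho=0$ by polarization.
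\end{proof}

\begin{definition}
A conformal symmetry Lie superalgebra on $(M,g)$ is a Lie superalgebra $\fk_0\oplus\fk_1$ of the following kind. The odd part consists of sections of $\mathcal S$. The even part consists of pairs $(X,\rho)$ of a conformal vector field and an infinitesimal gauge transformation with values in $\fr$, acting by $X\circ\ph+\rho\ph$. The vector field of $[\ph,\psi]$ is $\kappa(\ph,\psi)$.
\end{definition}

\begin{thm}\label{max}
Let $M$ be connected, $n\geq7$ and $d>16$. Suppose that the odd part of a conformal symmetry Lie superalgebra spans every fibre of $\mathcal S$. Then $\fk_1$ is the solution space of an admissible equation (\ref{kse}). If $S$ is not one of the first two modules of Theorem \ref{class}, then $(M,g)$ is conformally flat. If in addition $n\geq8$, then locally $\fk_1$ consists of the parallel spinors of a flat metric in $[g]$ and a flat $\fr$-connection.
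\end{thm}

\begin{proof}
Fix a point $o$ and choose $\psi_s\in\fk_1$, linear in $s$, with $\psi_s(o)=s$. Let $\ph\in\fk_1$ vanish at $o$. The vector field of $[\ph,\psi_s]$ vanishes at $o$, so this bracket acts on $\mathcal S_o$ by some $X(s)\in\g_0$. The Jacobi identity for $(\psi_s,\psi_s,\ph)$ gives $\nabla_K\ph+2X(s)s=0$ at $o$. By Lemma \ref{prol}, $\nabla\ph$ vanishes at $o$. Hence there is a unique tensor field $\beta$ for which all elements of $\fk_1$ solve (\ref{kse}). It is admissible by the Jacobi identity. As $\fk_1$ contains local frames, $\beta$ is smooth and $\nabla-\beta$ is flat.

If $\beta$ is trivial, then $\nabla-\beta$ is a flat Weyl connection coupled to a flat $\fr$-connection, and the assertions follow. For $n=7$ it differs from such a coupled connection, not necessarily flat, by $\lambda\,v\cdot\vol$ with a function $\lambda$. The $\so(V)$-part of the flatness equation says that the curvature of the Weyl connection is a multiple of $\lambda^2\,v\wedge w$. So the Weyl tensor vanishes.
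\end{proof}

\begin{rem}
The manifold $AdS_4\times S^7$, with $\fk=\mathfrak{osp}(8|4)$, is not conformally flat. So the exception in dimension eleven is necessary.
\end{rem}

\section{Curved superspaces with more than 32 supercharges}\label{sup}

\begin{definition}
A superspace of type $(V,S,\kappa)$ is a smooth supermanifold $\mathcal M$ of dimension $(n|d)$ with a distribution $\cD$ of rank $(0|d)$ whose Levi bracket $\cD\times\cD\to T\mathcal M/\cD$ equals $\kappa$ in suitable local frames.
\end{definition}

This is the standard torsion constraint of dimension zero, cf.\ \cite{Ho,HRSW}, and we impose no other. The adapted frames define a conformal structure on the underlying manifold $M$. We denote by $z$ the dimension of the space of invariant symmetric bilinear forms on $S$, that is, the number of possible central charges.

\subsection*{Algebraic preparation}

Let $\g=\fm\oplus\g_0$, and let $H^{j,2}$ be the degree $j$ part of the second cohomology of $\fm$ with values in $\g$. We write $\partial$ for the differential. Constant factors and signs in $\partial$ play no role, and we absorb them into the components of cochains.

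\begin{lem}\label{coh}
For $d>16$ we have $H^{2,2}\cong\cH$ and $H^{3,2}=H^{4,2}=0$. Moreover, $\partial$ is injective on $1$-cochains of positive degree.
\end{lem}

\begin{proof}
A $2$-cochain of degree two has components $\Lambda^2V\to V$, $\beta:V\otimes S\to S$ and $\ga:S^2S\to\g_0$. The first can be removed by a coboundary, as in the construction of the Levi-Civita connection. The cocycle equations then read $\ga(s,s)|_V=-Y_\beta(s)$ and $\beta_Ks+\ga(s,s)s=0$. They say that $\beta$ is admissible, and they determine $\ga$ by the last step in the proof of Lemma \ref{prol}. The remaining coboundaries are the trivial $\beta$.

A cocycle of degree three consists of $T:\Lambda^2V\to S$ and $R:V\otimes S\to\g_0$ with $R(v,s)s=T(v,K)$, so it vanishes by Lemma \ref{prol}. A cocycle $R:\Lambda^2V\to\g_0$ of degree four satisfies $R(v,w)s=0$. The last statement follows from Lemma \ref{prol} in degree one, and from the faithfulness of $\g_0$ on $S$ in degree two.
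\end{proof}

The group $H^{1,2}$ need not vanish, and we shall not need to compute it. A cocycle of degree one is a quadratic map $\tau:S\to S$ together with a linear map $\sigma:S\to\End V$ such that $2\kappa(s,\tau(s))=\sigma(s)K$. The coboundary of $(X,C)$ is
\[
\tau(s)=X(s)s-C(K),\qquad\sigma(s)v=X(s)v-2\kappa(s,Cv).
\]
Let $Z$ be the space of cocycles with $\sigma=0$. Let $Z_\fr\subset Z$ consist of the maps $\rho(s)s$ with $\rho:S\to\fr$ linear, and let $Z_0$ be a $\g_0$-invariant complement in $Z$ to the coboundaries contained in $Z$.

\begin{lem}\label{one}
We have $H^{1,2}\cong Z_0$. Every $\tau\in Z$ maps $\ker v$ to itself for each null vector $v$. In particular, $Z$ is a sum of spinor modules.
\end{lem}

\begin{proof}
For $s=x\in S_+$, pair the cocycle equation with $e_+$. By (\ref{K}) this gives $\langle\sigma(x)e_+,e_+\rangle=0$. So the trace-free symmetric part of $\sigma$ lies in a submodule of $S^2_0V\otimes S^*$ without boost weight $-\frac52$. For a spinor module $\Delta$, the product $S^2_0V\otimes\Delta$ has two irreducible summands, with highest boost weights $\frac52$ and $\frac32$. The map sending $C$ to the trace-free part of $v\cdot Cv$ has kernel $\{v\mapsto v\lambda\}$, so its image is the sum of all summands of the second kind. Thus $C$ removes the trace-free symmetric part of $\sigma$, and $X$ removes the rest.

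Let $\tau\in Z$ and $vs=0$. Differentiating $(vs,\tau(s))=0$ in the direction $t$ gives $(t,v\tau(s))=0$. Hence $v\tau(s)=0$. For $v=e_+$ this says that $Z$ has no boost weight $-\frac32$.
\end{proof}

We regard $T\in S^*\otimes Z$ as a family $T_s\in Z$, and put
\[
\cF=\{T\in S^*\otimes Z_0\mid T_s(s)+J_\beta(s)=\rho(s)s\text{ for some }\beta\text{ with (A1) and some quadratic }\rho:S\to\fr\}.
\]
This will be the space of possible fluxes.

\begin{prop}\label{key}
If $d>32$, then $\cF$ is a sum of copies of $\C$ and $V$ and of at most $z$ copies of $\Lambda^2V$.
\end{prop}

\begin{proof}
Write $\beta_v=vA+Bv$. The terms $J_{vA}(s)$ and $\rho(s)s$ have the form $T'_s(s)$, where each $T'_{s'}\in Z$ is a coboundary. For the first take $Cv=-vAs'$ and $X(s)=2\kappa(s,C\,\cdot)\in\co(V)$, and for the second take $X(s)=\rho(s',s)$. Hence $\cF$ is contained in a quotient of $\cK/\cK_\fr$, where
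\[
\cK=\{(T,B)\in(S^*\otimes Z)\oplus\Lambda^2S\mid T_s(s)+J_{Bv}(s)=0\}.
\]
Here $\cK_0\subset\cK$ is defined by $B=0$, and $\cK_\fr\subset\cK_0$ by $T\in S^*\otimes Z_\fr$. By Lemma \ref{one}, these are sums of form modules.

Consider $(T,B)\in\cK$ of boost weight $-1$. Then $T_y=0$ for $y\in S_-$, and for $x'\in S_+$ we have $T_{x'}(x+y)=T_{x'}(x)+N(x',x)y$, with $T_{x'}(x)\in S_+$ and $N$ bilinear. By (\ref{K}), the condition $T_{x'}\in Z$ means that
\begin{align}
N(x',x)\in\so(S_-),\qquad N(x',x)\ga_ux=\ga_uT_{x'}(x)\quad(u\in U). \label{N1}
\end{align}
For null $u\in U$ the space $\ker u$ is $q$-isotropic. So Lemma \ref{one} gives
\begin{align}
q(N(x',x)y,y')=0\qquad\text{if }x,y,y'\in\ker u. \label{N2}
\end{align}
Lemma \ref{Q} gives $N(x,x)=2Q(x)$, where $Q$ is formed with $a=0$.

\textit{The component $B$.} Choose two orthogonal pairs of null vectors $u,\bar u$ and $w,\bar w$ in $U$ with $\langle u,\bar u\rangle=\langle w,\bar w\rangle=\frac12$. The space $L=S_-\cap\ker u\cap\ker w$ has dimension $d/8$ and carries the symplectic form $\omega(y,y')=q(\ga_{\bar u}y,\ga_{\bar w}y')$. Let $y_1,\dots,y_4\in L$, and put
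\[
x_1=\ga_{\bar u}y_1\in\ker w,\qquad x_2=\ga_{\bar w}y_2\in\ker u,\qquad\omega_{ij}=\omega(y_i,y_j),\qquad b_{ij}=q(by_i,y_j).
\]
By (\ref{N2}), applied to $u$ and to $w$, the coefficient of $t_1t_2$ in $q(Q(t_1x_1+t_2x_2)y_3,y_4)$ vanishes.

We compute this coefficient from (\ref{Qx}). The middle sum may be extended to $i=j$, as $b$ is skew. We then use a basis of $U$ made of $u,\bar u,w,\bar w$ and vectors orthogonal to them; the vectors dual to $\bar u,\bar w$ are $2u,2w$. Among these basis vectors $v,v'$, the number $q(\ga_v\ga_{v'}y_3,y_4)$ can be nonzero only for $\{v,v'\}=\{\bar u,\bar w\}$. Likewise $q(\ga_vx_1,y_j)$ can be nonzero only for $v=\bar w$, when it equals $\omega_{1j}$, and $q(\ga_vx_2,y_j)$ only for $v=\bar u$, when it equals $-\omega_{2j}$. Since $\ga_ux_1=y_1$ and $\ga_wx_2=y_2$, the three terms of (\ref{Qx}) contribute
\[
2\omega_{12}b_{34},\qquad2\omega_{34}b_{12},\qquad2(\omega_{14}b_{23}-\omega_{24}b_{13}+\omega_{23}b_{14}-\omega_{13}b_{24}).
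\]
We have shown that
\begin{align}
\omega\wedge b|_L=0. \label{lef}
\end{align}
As $d>32$, the even number $\dim L$ is at least six, and multiplication by $\omega$ is injective on two-forms. So $b|_L=0$.

A form module of degree at least three contains a nonzero $B$ of weight $-1$ for each of the boosts belonging to $e_+$, $u$ and $w$. Such a $B$ is determined by $b|_L$. Therefore $\cK/\cK_0\subset\Lambda^2S$ contains only degrees at most two. The equivariant maps $S\otimes S\to\Lambda^2V$ have components $(s,e_ae_bAt)$ with $A$ invariant, and they are skew exactly when $A$ is symmetric. So $\Lambda^2V$ occurs $z$ times in $\Lambda^2S$.

\textit{The case $B=0$.} Now $N(x',x)$ is antisymmetric in its arguments. Thus (\ref{N2}) holds if either $x$ or $x'$ lies in $\ker u$. We regard $N$ as a linear map $\Psi:\Lambda^2S_-\to\Lambda^2S_+^*$ and grade by the boost of $u,\bar u$. Then (\ref{N2}), for $\bar u$, says that $\Psi$ maps the subspace of weight $-1$ into the subspace of weight $-1$.

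Take a nontrivial irreducible $Spin(U)$-submodule of the boost weight $-1$ part of $\cK_0$, and in it an element of maximal weight for this grading. That weight is positive, so $\Psi$ kills the weight $-1$ subspace of $\Lambda^2S_-$. By maximality, $\Psi$ commutes with the raising operators in $\so(U)$. These generate each nontrivial irreducible summand of $\Lambda^2S_-$ from its weight $-1$ subspace. Hence $\Psi$ kills all these summands, which means that $N$ takes values in $\fr$. By (\ref{N1}), $T_{x'}(s)=N(x',x)s$. So the element, and with it the whole submodule, lies in $\cK_\fr$.

Thus $Spin(U)$ acts trivially on the boost weight $-1$ part of $\cK_0/\cK_\fr$. This module is therefore a sum of copies of $\C$ and $V$.
\end{proof}

Let $\cF^\perp\subset S\otimes Z_0^*$ be the annihilator of $\cF$, and let $\mathcal U(\fm)$ be the enveloping algebra. We consider the module
\[
\cJ=\big(\mathcal U(\fm)\otimes Z_0^*\big)/\,\mathcal U(\fm)\cF^\perp,
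\]
graded so that $Z_0^*$ and $S$ have degree one and $V$ has degree two.

\begin{prop}\label{symb}
Let $d>32$.
\begin{enumerate}
\item $\cJ_4$ has no nonzero vector of weight $(2,2,0,\dots,0)$.
\item If $n\geq10$, then $\cJ_j=0$ for $j>d+3$.
\end{enumerate}
\end{prop}

\begin{proof}
All weights of $S$ and $Z_0^*$ have coordinates $\pm\frac12$. By Proposition \ref{key}, weight vectors $s\in S$ and $\ell\in Z_0^*$ satisfy $s\ell=0$ in $\cJ$ whenever their weights agree in at least three places.

The weight space in 1.\ is spanned by products $s_1s_2s_3\ell$ in which all four weights begin with $(\frac12,\frac12)$. Then $\kappa(s_i,s_j)=0$, so the $s_i$ anticommute. The four third coordinates add up to zero, so some $s_i$ agrees with $\ell$ in the third place as well. Moving it to the right shows that the product vanishes.

For 2., let $\ell$ be the highest weight vector of an irreducible summand $\Delta\subset Z_0^*$. Choose a weight vector $s\in S$ which agrees with $\ell$ in the places $1,2,3$ and differs in the places $4,5$. For odd $n$ all spinor weights occur in $S$, and for even $n\geq12$ the sixth place can be used to adjust the chirality. For $n=10$ the chirality of $\ell$ occurs in $S$: if $S$ is chiral, the centre of $Spin(V)$ acts on $Z_0^*\subset S\otimes S\otimes S^*$ as it does on $S$.

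Since $\kappa$ is nondegenerate, there is a weight vector $s'$ such that $v=\kappa(s,s')$ is a highest weight vector of $V$. This $s'$ agrees with $\ell$ in the places $1,4,5$. Hence
\[
v\ell=ss'\ell+s's\ell=0.
\]
So the Cartan product in $V\otimes\Delta$ vanishes in $\cJ$. Dually, this is the twistor equation for $\Delta^*$-valued functions on $V$. The dual of the image of $S^2V\otimes\Delta$ in $\cJ$ therefore consists of homogeneous quadratic twistor spinors. But twistor spinors on flat space are affine, cf.\ \cite[section 4]{Li}, so this image is zero. By the Poincar\'e--Birkhoff--Witt theorem, $\cJ$ is a quotient of $\Lambda^\bullet S\otimes(\C\oplus V)\otimes Z_0^*$.
\end{proof}

\subsection*{Geometric construction}

We follow the usual Tanaka procedure, cf.\ \cite{CS} and, for supermanifolds, \cite{KST}. Everything is local. The adapted frames of a superspace form a principal bundle $\mathcal P$ with structure algebra $\g_0$. A complement to $\cD$ and a principal connection define a Cartan connection $\theta\in\Omega^1(\mathcal P,\g)$. Its curvature function takes values in the $2$-cochains and has components $\Omega_1,\dots,\Omega_4$. Changing $\theta$ by a $1$-cochain $f$ of degree $j>0$ changes $\Omega_j$ by $\partial f$ and preserves the lower components.

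Fix $\g_0$-invariant complements $\mathcal N_j$ to the coboundaries, such that $Z_0\subset\mathcal N_1$ and such that elements of $\mathcal N_2$ have no component $\Lambda^2V\to V$. By Lemma \ref{coh} there is a unique $\theta$ with $\Omega_j\in\mathcal N_j$ for all $j$. We write $D_X=\theta^{-1}(X)$ for $X\in\fm$, and we call $\chi=\Omega_1$ the \textit{dilatino}. We assign degree one to $\chi$ and $D_s$, and degree two to $D_v$.

\begin{thm}\label{super}
Consider a superspace of any signature with $n\geq8$ and $d>32$.
\begin{enumerate}
\item Locally there are two-forms $F_1,\dots,F_z$ on $M$ such that the Weyl tensor of $M$ is the Weyl component of $\sum c_{ij}F_i\otimes F_j$. The constants $c_{ij}$ depend only on $(V,S,\kappa)$. In particular, $M$ is conformally flat if $z=0$.
\item If $n\geq10$, the germ of the superspace at a point is determined up to isomorphism by the values, at one frame over that point, of the iterated derivatives of $\chi$ of degree at most $d+3$. Thus the germs of superspaces of a given type depend on finitely many real parameters.
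\end{enumerate}
\end{thm}

\begin{proof}
The Bianchi identity expresses $\partial\Omega_j$ linearly through $D_s\Omega_{j-1}$, $D_v\Omega_{j-2}$ and products $\Omega_i\Omega_{j-i}$. For $j=1$ it says that $\partial\chi=0$, so $\chi$ takes values in $Z_0$ by Lemma \ref{one}. For $j\geq2$, Theorem \ref{class} and Lemma \ref{coh} show that $\partial$ is injective on $\mathcal N_j$. By induction, $\Omega_j$ is a universal equivariant polynomial of degree $j$ in the iterated derivatives of $\chi$. This is a version of Dragon's theorem \cite{Dr}.

Call a homogeneous linear combination of iterated derivatives of $\chi$ \textit{negligible} if it equals a universal polynomial of the same degree, without linear term, in these derivatives. Derivatives of negligible expressions are negligible. Moreover, $[D_X,D_Y]-D_{[X,Y]}$ is given by the curvature, so applied to any iterated derivative of $\chi$ it yields a negligible expression.

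Now consider the Bianchi identity of degree two, and let $\beta$ be the component $V\otimes S\to S$ of $\Omega_2$. As $\chi$ has no $V$-valued part, the $V$-valued part of the identity does not involve $\chi$. It says that $\beta$ satisfies (A1), and it determines the $\co(V)$-part of $\Omega_2(s,s)$ as in Lemma \ref{coh}. The $S$-valued part then reads
\[
(D_s\chi)(s)+J_\beta(s)-\rho(s)s=\text{terms quadratic in }\chi.
\]
Consequently, $s\mapsto D_s\chi$ lies in $\cF$ up to a universal expression quadratic in $\chi$. The components of this derivative indexed by $\cF^\perp$ are therefore negligible. We conclude that \textit{every combination of iterated derivatives which represents zero in $\cJ$ is negligible}.

To prove 1., restrict to the underlying manifold of $\mathcal P$. There the $S$-part of $\theta$ and all functions of odd degree vanish. The $\g_0$-part of $\theta$ becomes a torsion-free conformal connection coupled to an $\fr$-connection, with curvature $\Omega_4$. The Weyl tensor is a component of $\Omega_4$ with highest weight $(2,2,0,\dots,0)$. By Proposition \ref{symb}, its linear term represents zero in $\cJ_4$. So it equals a universal polynomial of degree four without linear term, which can be taken equivariant by complete reducibility. On the underlying manifold, only the products of two factors $D_s\chi$ survive, and there $s\mapsto D_s\chi$ lies in $\cF$. Among the tensor products of two of the modules $\C$, $V$ and $\Lambda^2V$, only $\Lambda^2V\otimes\Lambda^2V$ contains the Weyl module, and it does so once. Proposition \ref{key} now gives 1.

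To prove 2., let $f$ be the collection of all iterated derivatives of $\chi$ of degree at most $d+3$. By Proposition \ref{symb} and induction, every iterated derivative is a universal polynomial in $f$. The vertical derivatives of $f$ are linear in $f$ by equivariance. We obtain a closed system
\[
d\theta=\tfrac12\,c(f)(\theta,\theta),\qquad df=h(f)\theta,
\]
with universal polynomials $c$ and $h$. We finish by Cartan's argument. Let $\xi$ denote the linear coordinates of the super vector space $\g$. The flow of the even vector field $\theta^{-1}(\xi)$, started at the given frame, defines exponential coordinates at time one. The pullback of $\theta$ by this flow has the form $\xi\,dt+\vartheta$, where $\vartheta$ does not contain $dt$, and
\[
\partial_tf=h(f)\xi,\qquad\partial_t\vartheta=d\xi+c(f)(\xi,\vartheta),\qquad\vartheta|_{t=0}=0.
\]
These ordinary differential equations determine $\theta$ in exponential coordinates from the initial value of $f$. Finally, $\theta$ determines the germ of $(\mathcal M,\cD)$. Indeed, the fibres of $\mathcal P$ are tangent to $\theta^{-1}(\g_0)$, and $\cD$ is the projection of $\theta^{-1}(S)$.
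\end{proof}

\subsection*{Examples and sharpness}

\textit{Let $n=12$ and $d=64$.} Then $S$ is the sum of the two half-spinor modules. They are inequivalent and symplectic, so $z=0$. Every such superspace, in particular in signature $(1,11)$ or $(2,10)$, lies over a conformally flat manifold. The twelve-dimensional theory of \cite{Ni} is no counterexample, since its constraints involve preferred null vectors. We also have $z=0$ for every chiral $S$ in dimensions $n\equiv2\bmod4$.

\textit{Let $n=11$ and $d=32$.} Here $\dim L=4$, and (\ref{lef}) is solved by the primitive two-forms. They are the components of the four-form flux along the chosen isotropic three-plane. The solutions of eleven-dimensional supergravity define superspaces \cite{BH,CF}, and they include the Ricci-flat plane waves, which depend on arbitrary functions. So the second part of Theorem \ref{super} fails for $d=32$, and this is the only spinor module with $n\geq11$ for which it fails.

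\textit{Let $S$ extend to dimension $n+1$,} as for $n=13$ and $d=128$. Divide flat superspace of dimension $(n+1|d)$ by a spacelike screw motion. The distribution descends, and its Levi bracket is the projection of $\kappa$, so the quotient is a superspace. Its underlying conformal class contains the product of a flat space with the curved surface $dr^2+r^2(1+r^2)^{-1}d\phi^2$, which is not conformally flat. Thus the two-forms in Theorem \ref{super} cannot be omitted.

\small
\begin{thebibliography}{99}
\bibitem{AC} D.~Alekseevsky, V.~Cort\'es, Classification of $N$-(super)-extended Poincar\'e algebras and bilinear invariants of the spinor representation of $Spin(p,q)$, Comm. Math. Phys. 183 (1997).
\bibitem{AS} A.~Altomani, A.~Santi, Classification of maximal transitive prolongations of super-Poincar\'e algebras, Adv. Math. 265 (2014).
\bibitem{Be1} A.~Beckett, Killing (super)algebras associated to connections on spinors, arXiv:2409.11306.
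\bibitem{Be2} A.~Beckett, Killing (super)algebras for generalised spin manifolds, arXiv:2511.07246.
\bibitem{BF} A.~Beckett, J.~Figueroa-O'Farrill, Killing superalgebras for lorentzian five-manifolds, arXiv:2105.05775.
\bibitem{BH} L.~Brink, P.~Howe, Eleven-dimensional supergravity on the mass shell in superspace, Phys. Lett. B 91 (1980).
\bibitem{CS} A.~\v{C}ap, J.~Slov\'ak, Parabolic Geometries I, Amer. Math. Soc., 2009.
\bibitem{CF} E.~Cremmer, S.~Ferrara, Formulation of eleven-dimensional supergravity in superspace, Phys. Lett. B 91 (1980).
\bibitem{dMF10} P.~de Medeiros, J.~Figueroa-O'Farrill, Supersymmetric Yang--Mills theory on conformal supergravity backgrounds in ten dimensions, JHEP 03 (2016).
\bibitem{dMF3} P.~de Medeiros, J.~Figueroa-O'Farrill, $\mathcal N$-extended Killing superalgebras for lorentzian three-manifolds, arXiv:2612.06484.
\bibitem{dMFS4} P.~de Medeiros, J.~Figueroa-O'Farrill, A.~Santi, Killing superalgebras for Lorentzian four-manifolds, arXiv:1605.00881.
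\bibitem{dMFS6} P.~de Medeiros, J.~Figueroa-O'Farrill, A.~Santi, Killing superalgebras for lorentzian six-manifolds, J. Geom. Phys. 132 (2018).
\bibitem{dMH} P.~de Medeiros, S.~Hollands, Conformal symmetry superalgebras, Class. Quantum Grav. 30 (2013).
\bibitem{Dr} N.~Dragon, Torsion and curvature in extended supergravity, Z. Phys. C 2 (1979).
\bibitem{FHM} J.~Figueroa-O'Farrill, E.~Hackett-Jones, G.~Moutsopoulos, The Killing superalgebra of ten-dimensional supergravity backgrounds, Class. Quantum Grav. 24 (2007).
\bibitem{FS} J.~Figueroa-O'Farrill, A.~Santi, Spencer cohomology and eleven-dimensional supergravity, Comm. Math. Phys. 349 (2017), arXiv:1511.08737.
\bibitem{Ha} K.~Habermann, The graded algebra and the derivative $\mathcal L$ of spinor fields related to the twistor equation, J. Geom. Phys. 18 (1996).
\bibitem{HRSW} F.~Hahner, S.~Raghavendran, I.~Saberi, B.~Williams, Local superconformal algebras, arXiv:2410.08176.
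\bibitem{Ho} P.~Howe, Weyl superspace, Phys. Lett. B 415 (1997).
\bibitem{KST} B.~Kruglikov, A.~Santi, D.~The, Symmetries of supergeometries related to nonholonomic superdistributions, Transform. Groups 29 (2024).
\bibitem{Li} A.~Lischewski, Conformal superalgebras via tractor calculus, arXiv:1408.2238.
\bibitem{Na} W.~Nahm, Supersymmetries and their representations, Nucl. Phys. B 135 (1978).
\bibitem{Ni} H.~Nishino, Supergravity in $10+2$ dimensions as consistent background for superstring, arXiv:hep-th/9703214.
\bibitem{Sh} S.~Shnider, The superconformal algebra in higher dimensions, Lett. Math. Phys. 16 (1988).
\end{thebibliography}

\end{document}
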